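\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}

\title{Quadratic energy growth at generic evanescent ergosurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keir showed that a horizonless spacetime with an evanescent ergosurface and a time-reversing isometry has at least one of two linear instabilities: energy amplification or energy concentration. We treat the generic case, in which the causal Killing field is null at a non-degenerate isolated point of space. We prove that both instabilities occur, with no discrete isometry, for an open dense set of smooth compactly supported data. The local energy of order $m$ is comparable to $t^{4m-2}$ at all late times, so the ordinary energy grows like $t^2$. No stationary spacetime with a causal Killing field allows faster growth. The field itself is unbounded, which leads to small-data blow-up for an equation satisfying the null condition. An equivariant version applies to axisymmetric and Kaluza--Klein spacetimes, including examples whose ergosurface is a timelike hypersurface.
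\end{abstract}

\section{Introduction}

A horizonless compact object with an ergoregion is unstable to scalar waves \cite{Friedman,Moschidis}. At the threshold where the ergoregion appears, the stationary Killing field $T$ is still causal everywhere, but it is null on a spatially compact set $\mathcal S$, called an \emph{evanescent ergosurface}. Such sets also occur in supersymmetric microstate geometries \cite{ERS}. The conserved energy of a wave is then non-negative, but it misses one derivative on $\mathcal S$. The energy measured by timelike observers may therefore be much larger.

The main theorem of Keir \cite{Keir} says that, given suitable asymptotics and a discrete isometry reversing $T$, at least one of the following holds for $\Box_g\phi=0$:
\begin{enumerate}[label=(\Alph*)]
\item the observers' energy near $\mathcal S$ can be amplified by an arbitrarily large factor, with data depending on the factor;
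\item for some smooth compactly supported data the energy near $\mathcal S$ does not decay, and derivatives of the wave blow up pointwise.
\end{enumerate}
That theorem gives no rate, and no example of (B) was known there.

We determine what happens when $-g(T,T)$, as a function on space, has a non-degenerate zero. We call such a zero a \emph{non-degenerate light point}. Among evanescent ergosurfaces, those consisting of a single such point are open and dense (proposition \ref{prop:generic}). In $d\ge2$ space dimensions we prove the following (theorems \ref{thm:upper} and \ref{thm:main}).
\begin{itemize}
\item For generic smooth compactly supported data, the energy near the light point is comparable to $t^2$ at \emph{all} late times. The energy involving $m$ derivatives is comparable to $t^{4m-2}$.
\item A fixed amount of conserved energy is trapped in a ball of radius $O(1/t)$, and $\sup|\phi|\gtrsim t^{(d-1)/2}$. Thus a single solution exhibits both (A) and (B).
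\item The data can be supported in any prescribed open set, however small or distant, in the adjacent connected region where $T$ is timelike.
\item The rates $t^{4m-2}$ are the largest possible on any stationary spacetime with a causal Killing field.
\end{itemize}
We need no discrete isometry, unique continuation hypothesis or asymptotic flatness. The results also hold for waves invariant under a compact symmetry group, with the light point replaced by a group orbit.

The lower bounds do require a non-degenerate point or orbit, and they cannot hold for every evanescent ergosurface (see section \ref{sec:compare}). We do not prove local energy decay away from $\mathcal S$, and our examples are not claimed to solve any field equations.

\subsection{Brief outline of the mechanism}

The following heuristic is not used in the proofs. Take
\begin{equation}\label{eq:example}
g=-\dd t^2+|\dd x|^2+(\dd y-w\,\dd t)^2,\qquad x\in\R^{d-1},\ y\in\R,
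\end{equation}
with $w=1-|x|^2-y^2$ near the origin. A light ray moving against the flow, with large momentum $-\eta$ in the $y$ direction, has approximate Hamiltonian
\[
|\xi_x|^2/(2\eta)+\eta|x|^2+\eta y^2 .
\]
The first two terms confine the ray near the axis $x=0$. On the axis, $\dot y=-y^2$ and $\eta y^2$ is constant. Hence $y\sim 1/t$ and $\eta\sim t^2$.

In the coordinates $r=1/y$, $X=x/y$, the light point becomes the end of an infinite waveguide. We construct wave packets which travel down this guide and solve the equation up to an error that is integrable in time. As in Cook's method \cite{Cook}, the energy pairing of any solution with such a packet converges. When the limit is non-zero, the solution must oscillate on the same scales as the packet, and this forces growth.

\subsection{Comparison with earlier work on ergosurfaces}\label{sec:compare}

Moschidis \cite{Moschidis} proved Friedman's instability under a unique continuation assumption, obtaining smooth solutions with unbounded energy but no rate. For microstate geometries, slow decay was found in \cite{ERS,KeirMicro}.

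Keir \cite{Keir} also treats spacetimes with an axial Killing field $\Phi$ such that the span of $T$ and $\Phi$ is timelike near $\mathcal S$. There (A) holds, with a bound on the amplification time that is exponential in a power of the factor, while every smooth compactly supported solution has bounded energy. Our results show that this boundedness is not typical. It can fail even in axisymmetry, when the span ceases to be timelike on just two circles (section \ref{sec:examples}).

\subsection{Comparison with other blue-shift effects}

The law $\dot y=-y^2$ also governs rays near a degenerate horizon, where the instabilities of Aretakis \cite{Aretakis} and Gajic \cite{Gajic} occur. Here a single point of space plays the part of the horizon. Isolated points of unbounded blue-shift were studied for rays in superluminal warp drives, where $T$ is somewhere spacelike, in \cite{Warp}.

Sbierski's Gaussian beams \cite{Sbierski} transfer the blue-shift of a ray to waves for a long but finite time, with data depending on that time. Our packets are accurate for all late times. Passing from a conserved norm to growth of stronger norms by duality is familiar from the study of energy cascades \cite{Maspero}; see also \cite{CdVSR} for concentration on wave attractors.

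\section{Notation}

Throughout, $\mathcal M=\R\times\Sigma$ and
\begin{equation}\label{eq:metric}
g=-\alpha^2\dd t^2+h_{ij}(\dd x^i+\beta^i\dd t)(\dd x^j+\beta^j\dd t),
\end{equation}
where $\alpha>0$, $\beta$ and the Riemannian metric $h$ are smooth and independent of $t$. We assume that the slices $\{t\}\times\Sigma$ are Cauchy hypersurfaces and that $T=\partial_t$ is causal. The latter means $|\beta|_h\le\alpha$, or equivalently
\[
g^{ij}=h^{ij}-\alpha^{-2}\beta^i\beta^j\ \ge0 .
\]

Put $\dd\mu=\alpha\,\dd\mathrm{vol}_h$ and
\[
\langle u,v\rangle(t)=\int_\Sigma\big(\alpha^{-2}u_t\bar v_t+g^{ij}\partial_iu\,\partial_j\bar v\big)\dd\mu,\qquad \|u\|_T^2=\langle u,u\rangle .
\]
Then $\|u\|_T^2$ is twice the usual $T$-energy. We write $\cE^{(T)}_U[u]$ for the same integral over $U\subset\Sigma$. For smooth functions with spatially compact support, integration by parts gives
\begin{equation}\label{eq:pairing}
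\frac{\dd}{\dd t}\langle u,v\rangle=-\int_\Sigma\big(\Box_gu\,\bar v_t+u_t\,\overline{\Box_gv}\big)\dd\mu .
\end{equation}

For precompact $U$ and $m\geq1$ let
\[
\cE_{m,U}[\phi](t)=\sum_{j=1}^m\int_U|\partial^j\phi|^2\dd\mu ,
\]
where $\partial^j$ denotes all spacetime derivatives of order $j$ in a fixed finite collection of charts. The quantity $\cE_{1,U}$ is comparable to the local non-degenerate energy $\cE^{(N)}_U$ of \cite{Keir}, for any $T$-invariant timelike vector field $N$. Constants in $\lesssim$ and $\sim$ are independent of $t$. Unless stated otherwise they may depend on the data, on $U$ and on $m$. We write $D=-i\partial$.

In a chart with $\dd\mu=\varrho\,\dd x$, the operator $L=-\varrho\,\Box_g$ is
\begin{equation}\label{eq:L}
L=a\,\partial_t^2-(2b\cdot\nabla+\Div b)\,\partial_t-\Div(A\nabla),
\end{equation}
where $a=\varrho\alpha^{-2}$, $b^i=\varrho\alpha^{-2}\beta^i$ and $A^{ij}=\varrho g^{ij}$. Note that $A+a^{-1}b\otimes b$ is positive definite.

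\section{Light points and light orbits}

Let $G$ be a compact connected Lie group acting on $\Sigma$ and preserving $\alpha$, $\beta$ and $h$. The main case is that of trivial $G$. Let $\beta^\perp$ be the component of $\beta$ orthogonal to the orbits of $G$, and set
\[
F=\alpha^2-|\beta^\perp|_h^2\ \ge0 .
\]
The zero set of $F$ is closed: it is the set where $T$ is null and orthogonal to the orbits. For trivial $G$ we have $F=-g(T,T)$. Near a principal orbit, $\Sigma/G$ is a manifold and $F$ is a smooth function on it.

\begin{definition}
A \emph{non-degenerate light orbit} is a principal orbit $o$, of codimension $n\ge2$, at which $F$ vanishes and has positive definite Hessian on $\Sigma/G$. For trivial $G$ we call it a \emph{non-degenerate light point}, and then $n=\dim\Sigma$. We put $\sigma=(n-1)/2$.
\end{definition}

A small punctured tubular neighbourhood of $o$ is connected and lies in $\{F>0\}$. We denote by $\Omega$ the component of $\{F>0\}$ containing it.

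A single light point sweeps out a null line in $\mathcal M$, which is an evanescent ergosurface in the sense of definition (ES1) of \cite{Keir}. In the Kaluza--Klein setting (ES2) of that paper, one takes for $T$ the causal Killing field called $V$ there, assumed to commute with $G$.

\begin{proposition}\label{prop:generic}
Consider the class of metrics \eqref{eq:metric} for which the set $S=\{g(T,T)=0\}\subset\Sigma$ is compact and non-empty. Those for which $S$ is a single non-degenerate light point are open in $C^2$ and dense in $C^\infty$, with respect to spatially compactly supported perturbations within the class.
\end{proposition}

\begin{proof}
Fix $p\in S$. Choose $f\in C_c^\infty(\Sigma)$ with $f\ge0$, with a non-degenerate zero at $p$, and with $f>0$ on $S\setminus\{p\}$. The metric $g-\epsilon f\,\dd t^2$ replaces $F$ by $F+\epsilon f$, whose only zero is $p$, and this zero is non-degenerate. The slices remain Cauchy because the change is stationary and spatially compact. This proves density.

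If $F$ has a single non-degenerate zero, a $C^2$-small perturbation can vanish only near that point, where it has positive definite Hessian. A non-negative perturbation therefore has at most one zero, which is non-degenerate.
\end{proof}

\subsection{Two examples}\label{sec:examples}

In \eqref{eq:example}, let $w\in C_c^\infty(\R^d)$, $d\geq3$, be even in $y$, with $0\le w\le1$. Let $w=1$ only at the origin, with negative definite Hessian there. The metric is flat outside a spatially compact set and has the isometry $(t,y)\mapsto(-t,-y)$. It satisfies the hypotheses of the main theorem of \cite{Keir}, and the origin is a non-degenerate light point.

For a timelike example, let $\Sigma$ be Euclidean $\R^3$, let $\alpha=1$, and let $G=U(1)$ act by rotations about the $x^3$-axis. Let $\rho$ be the distance to the circle of radius $3$ about the origin in $\{x^3=0\}$. Let $\vartheta$ be the poloidal angle measured from that plane, and let $e_\vartheta,e_\varphi$ be the unit poloidal and toroidal vectors. Put
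\[
\beta=w(\rho)\,\frac{e_\vartheta+\sin\vartheta\,e_\varphi}{\sqrt{1+\sin^2\vartheta}} ,
\]
where $w\in C_c^\infty((0,2))$, $w=1-(\rho-1)^2$ near $\rho=1$, and $0\le w<1$ for $\rho\ne1$.

Then $\mathcal S=\{\rho=1\}$. This is a timelike hypersurface, since $g^{-1}(\dd\rho,\dd\rho)=1$. The metric is analytic near $\mathcal S$ and invariant under $(t,x^3)\mapsto(-t,-x^3)$, so the hypotheses of \cite{Keir} hold again. Finally,
\[
F=1-\frac{w(\rho)^2}{1+\sin^2\vartheta},
\]
so the two circles $\{\rho=1,\ \sin\vartheta=0\}$ are non-degenerate light orbits with $n=2$. They are the only places where the span of $T$ and $\partial_\varphi$ fails to be timelike.

\section{Energy estimates for a causal Killing field}

This section makes no assumption on the set where $T$ is null.

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $\Box_g\phi=0$, with smooth compactly supported data. For every precompact $U$, every $m\ge1$ and all $t\geq0$,
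\begin{equation}\label{eq:upper}
\cE_{m,U}[\phi](t)\lesssim(1+t)^{4m-2}.
\end{equation}
Moreover, if $U'$ is a precompact neighbourhood of $\overline U$, then
\begin{equation}\label{eq:upper1}
\cE_{1,U}[\phi](t)\le C\,\cE_{1,U'}[\phi](0)+C(1+t)^2\|\phi\|_T^2,
\end{equation}
with $C$ independent of $\phi$.
\end{theorem}

\begin{proof}
We may take $\phi$ real and work in one chart. Let $\psi\ge0$ be a cut-off function supported in the chart, and put $e[u]=au_t^2+A(\nabla u,\nabla u)$.

A non-negative $C^2$ function $f$ satisfies $|\nabla f|^2\lesssim f$ locally. Applying this to $A(\xi,\xi)$, and then diagonalising a symmetric matrix $M$, gives Oleinik's inequalities \cite{OR}:
\begin{equation}\label{eq:oleinik}
|(\partial_lA)(\xi,\xi)|\lesssim|\xi|\,A(\xi,\xi)^{1/2},\qquad
|\partial_lA^{ij}M_{ij}|^2\lesssim\sum_kA^{ij}M_{ik}M_{jk}.
\end{equation}

\emph{Recovering the missing derivative.} For a real function $u$ set
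\[
\pi=au_t-b\cdot\nabla u,\qquad \mathbf j=bu_t+A\nabla u,\qquad \ell=-au_t^2+2u_t\,b\cdot\nabla u+A(\nabla u,\nabla u),
\]
so that $Lu=\partial_t\pi-\Div\mathbf j$. For a compactly supported spatial vector field $Z$, let $\ell_Z$ be $\ell$ with $a,b,A$ replaced by $Za,Zb,ZA$. Multiplying $Lu$ by $Zu$ and integrating by parts gives
\[
\frac{\dd}{\dd t}\int\pi\,Zu\,\dd x=\int\Big(Lu\,Zu+\tfrac12\ell\Div Z+\tfrac12\ell_Z-\mathbf j^i\,\partial_iZ^l\,\partial_lu\Big)\dd x .
\]
Take $Z=-\psi^2b$. We have $|u_t|+|A\nabla u|\lesssim e[u]^{1/2}$ and $|Z|+|\nabla Z|\lesssim\psi$. With \eqref{eq:oleinik}, this bounds the right-hand integrand by
\[
C\big(|Lu|+e[u]^{1/2}\big)\,\psi|\partial u| .
\]
On the other hand, $\pi Zu=\psi^2\big((b\cdot\nabla u)^2-au_t\,b\cdot\nabla u\big)$. Since $A+a^{-1}b\otimes b>0$, we have $\psi^2|\partial u|^2\lesssim\pi Zu+C\psi^2e[u]$. Integrating in time and absorbing $\sup_{[0,t]}\|\psi\,\partial u\|_{L^2}$ yields
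\begin{equation}\label{eq:recover}
\|\psi\,\partial u(t)\|_{L^2}\lesssim\|\psi\,\partial u(0)\|_{L^2}+(1+t)\sup_{[0,t]}\big\|\,|Lu|+e[u]^{1/2}\big\|_{L^2(\operatorname{supp}\psi)} .
\end{equation}
For $u=\phi$, conservation of $\|\phi\|_T$ gives \eqref{eq:upper1}, and hence \eqref{eq:upper} for $m=1$.

\emph{Higher derivatives.} Suppose that \eqref{eq:upper} holds at order $m$ for all solutions and all $U$. Let $u=\partial_x^I\phi$ be a spatial derivative with $|I|=m$. Then $Lu=[L,\partial_x^I]\phi$ consists of two kinds of terms.
\begin{itemize}
\item Multiples of $\partial_lA^{ij}\partial_i\partial_j\partial_x^{I'}\phi$ with $|I'|=m-1$. By \eqref{eq:oleinik}, these are bounded by $C\sum_{|K|=m}e[\partial_x^K\phi]^{1/2}$.
\item Derivatives of $\phi$ or $T\phi$ of order between $1$ and $m$, with smooth coefficients. As $T\phi$ is also a solution, their local $L^2$ norms are $O((1+t)^{2m-1})$. The same bound holds for $u_t$.
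\end{itemize}
Put $Y^2=\sum_{|I|=m}\int\psi^2e[\partial_x^I\phi]\,\dd x$. The identity
\[
\tfrac12\partial_te[u]=u_tLu+\Div(bu_t^2+u_tA\nabla u)
\]
has a factor $u_t$ in every term on the right. It therefore gives
\[
\frac{\dd}{\dd t}Y^2\lesssim\big(Y+(1+t)^{2m-1}\big)(1+t)^{2m-1},
\]
so $Y\lesssim(1+t)^{2m}$. Since $\psi$ was arbitrary, both $e[u]^{1/2}$ and $Lu$ are locally $O((1+t)^{2m})$ in $L^2$. Now \eqref{eq:recover} bounds the spatial derivatives of order $m+1$ by $C(1+t)^{2m+1}$. The remaining derivatives of that order are derivatives of $T\phi$ of order $m$. This completes the induction.
\end{proof}

\section{Adapted coordinates near a light orbit}

Fix a non-degenerate light orbit $o$. Let $z$ be coordinates on a small ball $B\subset\Sigma/G$ centred at $o$. We identify functions on $B$ with invariant functions near $o$. Let $\varrho\,\dd z$ be the push-forward of $\dd\mu$.

On invariant functions, $L=-\varrho\,\Box_g$ again has the form \eqref{eq:L}, now with $g^{ij}=g^{-1}(\dd z^i,\dd z^j)$ and $\beta^i=\beta(z^i)$. This follows from the weak form of the wave operator. Once the coordinates are chosen, we multiply $\dd\mu$ by a constant so that $\varrho(0)=1$.

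\begin{lemma}\label{lem:coords}
There are coordinates $z=(x,y)\in\R^{n-1}\times\R$, a real matrix $J$, a positive definite quadratic form $q$, and constants $\kappa,c_0>0$, such that $b^y(0)=-c_0$ and, for $1\le i,j\le n-1$,
\begin{gather*}
A^{ij}=\delta^{ij}+O(|z|),\qquad A^{iy}=(Jx)^i+O(|z|^2),\\
A^{yy}=|Jx|^2+q(x)+\kappa y^2+O(|z|^3).
\end{gather*}
\end{lemma}

\begin{proof}
Since $\varrho=1+O(|z|)$, it suffices to prove the expansions for the inverse metric. Let $\bar h$ be the quotient metric. The spatial block of the inverse metric is $\bar h^{-1}-\alpha^{-2}\beta\otimes\beta$, and its determinant is $\alpha^{-2}F\det\bar h^{-1}$.

At the origin this block has a one-dimensional kernel, on which $\beta$ does not vanish. A linear change of coordinates makes it $\operatorname{diag}(1,\dots,1,0)$, with $\beta^y(0)<0$. The Schur complement of the $xx$ block is a positive multiple of $F$. It therefore equals $Q(z)+O(|z|^3)$ with $Q$ positive definite. A shear $x\mapsto x-yx_0$ brings $Q$ to the form $q(x)+\kappa y^2$ and preserves the previous normalisations.

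Now write $g^{iy}=(Jx)^i+p^iy+O(|z|^2)$. Replacing $y$ by $y(1-p\cdot x)$ removes the term $p^iy$ and leaves $Q$ unchanged. The expansion of $g^{yy}$ follows from that of the Schur complement.
\end{proof}

Give the monomial $x^Iy^j\partial_x^K\partial_y^l\partial_t^e$ the \emph{weight} $|I|+j-|K|-2l$. By the lemma, all monomials in the Taylor expansion of $L$ have weight at least $-2$. All those of $L-L^\flat$ have weight at least $-1$, where
\begin{equation}\label{eq:model}
L^\flat=2c_0\partial_y\partial_t-\sum_i\big(\partial_{x^i}+(Jx)^i\partial_y\big)^2-q(x)\partial_y^2-\kappa\,\partial_y\,y^2\partial_y .
\end{equation}
After shrinking $B$, the lemma and the bound $\det A\gtrsim|z|^2$ also give
\begin{equation}\label{eq:Abounds}
|z|^2|\xi|^2\lesssim A(\xi,\bar\xi)\lesssim|\xi_x|^2+|z|^2|\xi_y|^2 .
\end{equation}

On $\{y>0\}$ we use $r=1/y$ and $X=x/y$, for which
\begin{equation}\label{eq:blowup}
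z=r^{-1}(X,1),\quad \partial_x=r\partial_X,\quad \partial_y=-r^2\partial_r-rX\cdot\partial_X,\quad \dd z=r^{-2\sigma-2}\dd X\dd r .
\end{equation}

\section{The instability}

Let $\mathcal D$ be the space of real, smooth, compactly supported, $G$-invariant Cauchy data at $t=0$. We identify such data with the solution they generate. Let $B_\delta\subset\Sigma$ be the $\delta$-neighbourhood of $o$.

\begin{theorem}[Instability at a non-degenerate light orbit]\label{thm:main}
Let $g$ be as in \eqref{eq:metric}, with a non-degenerate light orbit $o$ of codimension $n$. There is a linear subspace $\mathcal N\subset\mathcal D$, closed with respect to $\|\cdot\|_T$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every non-empty invariant open set $O\subset\Omega$, some data supported in $O$ lie outside $\mathcal N$. Hence $\mathcal D\setminus\mathcal N$ is open and dense in $\mathcal D$, and likewise among data supported in $O$.
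\end{enumerate}
If $\phi\in\mathcal D\setminus\mathcal N$, $U$ is a precompact neighbourhood of $o$, and $m\ge1$, then for all sufficiently large $t$:
\begin{enumerate}[label=(\roman*),resume]
\item $\cE_{m,U}[\phi](t)\sim t^{4m-2}$;
\item $\sup_U|\phi(t)|\gtrsim t^{(n-1)/2}$ and $\sup_U|\partial^m\phi(t)|\gtrsim t^{(n-1)/2+2m}$;
\item for some $R$ independent of $t$, we have $\cE^{(T)}_{B_{R/t}}[\phi](t)\gtrsim1$ and $\cE_{1,B_{R/t}}[\phi](t)\gtrsim t^2$.
\end{enumerate}
\end{theorem}

Part (ii) gives case (A), with amplification by a factor $C$ in time $O(C^{1/2})$. By \eqref{eq:upper1}, no shorter order of time is possible. Parts (iii) and (iv) give the pointwise blow-up and non-decay of case (B). If $T$ is uniformly timelike outside a compact set, the energy there is bounded by $C\|\phi\|_T^2$, so the total non-degenerate energy is also comparable to $t^2$.

The proof has four steps.
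\begin{enumerate}
\item We describe a class of wave packets, and state that it contains approximate solutions.
\item We pair solutions with these packets to define $\mathcal N$, and prove (i).
\item We deduce (ii)--(iv) by duality.
\item We construct the approximate solutions.
\end{enumerate}

\subsection{Wave packets}

Given constants $c,\omega_0>0$ and $\gamma_0,\gamma_1\in\R$, put
\[
r_*=r+\gamma_1\log r,\qquad s=r_*-ct .
\]
Shrink $B$ so that, on $B\cap\{y>0\}$, we have $r\ge1$ and both $r_*/r$ and $\dd r_*/\dd r$ lie in $[\frac12,2]$.

Let $\mathsf S_+$ be the space of Schwartz functions $V(s,X)$ whose Fourier transform in $s$ is supported in a compact subset of $(0,\infty)$. For $p\in\R$, let $\cP^p$ be the span of the functions
\begin{equation}\label{eq:class}
f(z)\,e^{-i\omega_0t}\,r^{p'+i\gamma_0}\,V(s,X),\qquad f\in C_c^\infty(B),\quad V\in\mathsf S_+,\quad p'\le p,
\end{equation}
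extended by zero to $y\le0$.

\begin{lemma}\label{lem:class}
Elements of $\cP^p$ are smooth, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item A smooth function times a monomial of weight $w$ maps $\cP^p$ to $\cP^{p-w}$. Multiplication by a smooth function vanishing near $z=0$ maps $\cP^p$ into every $\cP^{p'}$.
\item For $u\in\cP^p$ and $t\ge1$, we have $\|u(t)\|_{L^2}\lesssim t^{p-\sigma-1}$ and $\|u(t)\|_{L^1}\lesssim t^{p-2\sigma-2}$.
\item For all $m\ge0$ and $p'\in\R$, we have $\cP^p\subset\partial_y^m\cP^{p-2m}+\cP^{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\mathsf S_+$ is preserved by $\partial_s$, $\partial_X$ and multiplication by $X$. By \eqref{eq:blowup}, the operators $\partial_t,\partial_x,\partial_y$ raise $p$ by $0,1,2$ respectively, and multiplication by a component of $z$ lowers it by $1$. This gives (a). For bounded $t$ we have $s\sim r$ as $y\to0^+$. All derivatives thus vanish rapidly there, which gives smoothness.

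For $t\geq1$ we have $r/t+t/r\lesssim1+|s|$. Since $V$ is Schwartz, powers of $r$ may be replaced by powers of $t$ when estimating integrals. Then (b) follows from the formula for $\dd z$ and $\dd r\sim\dd s$.

The operator $\partial_s$ is invertible on $\mathsf S_+$. The function \eqref{eq:class} differs from
\[
\partial_y\big(-f\,e^{-i\omega_0t}r^{p'-2+i\gamma_0}\,\partial_s^{-1}V\big)
\]
by an element of $\cP^{p-1}$. Iterating on the remainder proves (c) for $m=1$, and induction gives all $m$.
\end{proof}

\begin{proposition}\label{prop:packets}
For suitable $c,\omega_0,\gamma_0,\gamma_1$, there are functions $v_\chi\in\cP^\sigma$, indexed by $\chi\in C_c^\infty((0,\infty);\mathbb C)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $Lv_\chi\in\cP^{\sigma-2}$;
\item $v_\chi(t+t_0)=v_{\chi'}(t)$, where $\chi'(k)=e^{-i(\omega_0+ck)t_0}\chi(k)$;
\item if $\chi\ne0$, then $\|\partial_tv_\chi(t)\|_{L^2}\gtrsim t^{-1}$ for large $t$.
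\end{enumerate}
\end{proposition}

We prove this in section \ref{sec:construct}. By lemma \ref{lem:class} and \eqref{eq:Abounds}, for $t\ge1$,
\begin{equation}\label{eq:vbounds}
\|v_\chi\|_T\lesssim1,\qquad\|\partial_tv_\chi\|_{L^2}\lesssim t^{-1},\qquad\|Lv_\chi\|_{L^2}\lesssim t^{-3}.
\end{equation}

\subsection{The exceptional data}

For $\phi\in\mathcal D$, equations \eqref{eq:pairing} and \eqref{eq:vbounds} give $|\frac{\dd}{\dd t}\langle\phi,v_\chi\rangle|\lesssim t^{-3}\|\phi\|_T$. Hence the limit
\[
\Lambda_\chi(\phi)=\lim_{t\to\infty}\langle\phi,v_\chi\rangle(t)
\]
exists, and $|\Lambda_\chi(\phi)|\le C_\chi\|\phi\|_T$. We define $\mathcal N=\bigcap_\chi\ker\Lambda_\chi$, which is a closed subspace.

\begin{proof}[Proof of theorem \ref{thm:main}(i)]
Let $\phi_\tau$ be the solution with the same Cauchy data as $v_\chi$ at time $\tau\ge1$. By \eqref{eq:pairing} and \eqref{eq:vbounds},
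\[
\|(\phi_\tau-v_\chi)(t)\|_T\lesssim t^{-2}\qquad(1\le t\le\tau).
\]
For $\tau'>\tau$, the conserved quantity $\|\phi_\tau-\phi_{\tau'}\|_T$ is therefore $O(\tau^{-2})$. Thus $\partial_t\phi_\tau$ converges in $L^2(\alpha^{-2}\dd\mu)$, uniformly in $t\in\R$. Its limit $W_\chi$ is bounded and continuous in $t$, is $G$-invariant, and solves the wave equation in distributions. It satisfies
\begin{equation}\label{eq:W}
\|W_\chi(t)-\partial_tv_\chi(t)\|_{L^2(B)}\lesssim t^{-2}\qquad(t\geq1).
\end{equation}
Proposition \ref{prop:packets}(b) gives $W_\chi(t_0)=W_{\chi'}(0)$.

If $\phi$ has data $(0,f)$, then conservation of $\langle\phi,\phi_\tau\rangle$ gives
\[
\Lambda_\chi(\phi)=\lim_{\tau\to\infty}\langle\phi,\phi_\tau\rangle(0)=\int_\Sigma\alpha^{-2}f\,\overline{W_\chi(0)}\,\dd\mu .
\]
Suppose that all data supported in $O$ belong to $\mathcal N$. Then $W_\chi(0)=0$ on $O$ for every $\chi$. By time translation, $W_\chi=0$ on $\R\times O$ for every $\chi$.

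We propagate this vanishing by a Gaussian transform in time, as in \cite{Robbiano}. For $\epsilon>0$ put
\[
W^\epsilon(t,t')=(\pi\epsilon)^{-1/2}\int_\R e^{-(t+it'-\tau)^2/\epsilon}\,W_\chi(\tau)\,\dd\tau .
\]
This is holomorphic in $t+it'$, invariant under $G$, and zero over $O$. Let $K_1,\dots,K_N$ be vector fields generating the action of $G$. For any smooth function $M$ on $\Omega$,
\[
\Big(\Box_g+\sum_\nu K_\nu^2+M(\partial_t^2+\partial_{t'}^2)\Big)W^\epsilon=0 .
\]
The form $g^{ij}\xi_i\xi_j+\sum_\nu\xi(K_\nu)^2$ degenerates only where $T$ is null and orthogonal to the orbits. It is therefore positive definite on $\Omega$. If $M$ is chosen pointwise large enough, the operator is elliptic on $\R^2\times\Omega$, with smooth real coefficients.

A solution of such a second-order equation is smooth, and if it vanishes on a non-empty open subset of a connected domain then it vanishes identically \cite{Aronszajn}. Hence $W^\epsilon=0$ over $\Omega$. Letting $\epsilon\to0$ gives $W_\chi=0$ on $\R\times\Omega$.

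Since $\Omega$ contains $B\setminus\{0\}$, \eqref{eq:W} now gives $\|\partial_tv_\chi\|_{L^2}\lesssim t^{-2}$. For $\chi\neq0$ this contradicts proposition \ref{prop:packets}(c). Finally, the complement of a proper closed subspace is open and dense.
\end{proof}

\subsection{Growth and concentration}

\begin{proof}[Proof of theorem \ref{thm:main}(ii)--(iv)]
Choose $\chi$ with $\Lambda=\Lambda_\chi(\phi)\ne0$, and write $v=v_\chi$. By \eqref{eq:vbounds}, the term containing $\phi_t\bar v_t$ in $\langle\phi,v\rangle$ is $O(t^{-1})$. Integrating the other term by parts gives
\[
\int\phi\,\bar u\,\dd z\longrightarrow\Lambda,\qquad\text{where } u=-\Div(A\nabla v)\in\cP^{\sigma+2}.
\]

Let $m\ge0$. By lemma \ref{lem:class}(c), we can write $u=\partial_y^mu_m+u'$ with $u_m\in\cP^{\sigma+2-2m}$ and $u'\in\cP^{\sigma-1}$. By lemma \ref{lem:class}(a), we may cut off $u_m$ so that it is supported in $U$. Since $\phi_t$ is bounded in $L^2(B)$, we have $\|\phi\|_{L^2(B)}\lesssim t$, whereas $\|u'\|_{L^2}\lesssim t^{-2}$. Therefore
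\[
\Big|\int\partial_y^m\phi\;\bar u_m\,\dd z\Big|\longrightarrow|\Lambda| .
\]
Lemma \ref{lem:class}(b) gives $\|u_m\|_{L^2}\lesssim t^{1-2m}$ and $\|u_m\|_{L^1}\lesssim t^{-\sigma-2m}$. So, for large $t$,
\[
\|\partial_y^m\phi\|_{L^2(U)}\gtrsim t^{2m-1},\qquad\|\partial_y^m\phi\|_{L^\infty(U)}\gtrsim t^{\sigma+2m}.
\]
Together with theorem \ref{thm:upper}, this proves (ii) and (iii).

For (iv), note that $|z|$ is comparable to the distance to $o$. By \eqref{eq:Abounds} and lemma \ref{lem:class},
\[
\int|z|^2\big(a|v_t|^2+A(\nabla v,\nabla\bar v)\big)\dd z\lesssim t^{-2}.
\]
The $T$-energy of $v$ outside $B_{R/t}$ is thus $O(R^{-2})$, uniformly in $t\geq1$. By Cauchy--Schwarz, for large $t$,
\[
\tfrac12|\Lambda|\le C\,\cE^{(T)}_{B_{R/t}}[\phi]^{1/2}+CR^{-1}\|\phi\|_T ,
\]
with $C$ independent of $R$. Taking $R$ large proves the first bound in (iv).

The lower bound in \eqref{eq:Abounds} gives $\cE_{1,B\setminus B_{R/t}}[\phi]\le Ct^2R^{-2}\|\phi\|_T^2$. Subtracting this from (ii), and enlarging $R$ if necessary, proves the second.
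\end{proof}

\subsection{Constructing the wave packets}\label{sec:construct}

It remains to prove proposition \ref{prop:packets}. In this subsection $(\cdot,\cdot)$ is the inner product of $L^2(\R^{n-1}_X)$.

\subsubsection{Expanding the operator}

Put $\tilde L=r^{-\sigma-2}Lr^\sigma$. By \eqref{eq:blowup}, a monomial of weight $w$ becomes $r^{-w}$ times a polynomial in $r^{-1},X,\partial_X,\partial_r,\partial_t$. Taylor expansion therefore gives a formal series
\[
\tilde L=\sum_{j\ge0}r^{-j}\cL_j(k,\omega),\qquad k=D_r,\quad\omega=i\partial_t .
\]
Each $\cL_j$ is a differential operator in $X$, polynomial in $X$, $k$ and $\omega$. It involves only monomials of $L$ of weight at most $j-2$. From now on we treat $k$ and $\omega$ as real parameters in $\cL_j$.

The operator $L$ is formally symmetric for $\dd t\,\dd z$, so $\tilde L$ is formally symmetric for $\dd t\,\dd r\,\dd X$. Commuting $r^{-1}$ with $D_r$ produces only terms of order $r^{-2}$. Hence both $\cL_0$ and $\cL_1$ are symmetric.

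Let $\Theta=X\cdot D_X-i\sigma$, which is symmetric, and let $\eta=-D_y$. Then
\[
r^{-\sigma}\eta\,r^\sigma=r^2(D_r+r^{-1}\Theta).
\]
The model operator \eqref{eq:model} is
\[
L^\flat=|D_x|^2+P_1\eta+P_2\eta^2+\kappa\,\eta y^2\eta,
\]
where $P_1=-D_x\cdot Jx-Jx\cdot D_x-2c_0\omega$ and $P_2=|Jx|^2+q(x)$. We use the same letters for these expressions in the variable $X$. Substitution gives
\begin{equation}\label{eq:L0}
\cL_0=|D_X-kJX|^2+k^2q(X)+\kappa k^2-2c_0k\omega .
\end{equation}
The contribution of $L^\flat$ to $\cL_1$ is
\begin{equation}\label{eq:L1}
\cL_1^\flat=P_1\Theta+2kP_2(\Theta-i)+2\kappa k\Theta=\tfrac12(\cL_0'\Theta+\Theta\cL_0').
\end{equation}
Here $\cL_0'=P_1+2kP_2+2\kappa k$ is the derivative of $\cL_0$ in $k$ at fixed $\omega$, and we used $[\Theta,P_1]=0$ and $[\Theta,P_2]=-2iP_2$.

\subsubsection{The transverse oscillator}

The operator $H=|D_X-JX|^2+q(X)$ is the Weyl quantisation of a positive definite quadratic form. It is therefore conjugate to $\sum_j\mu_j(D_{X^j}^2+(X^j)^2)$, with $\mu_j>0$, by a unitary operator which is an automorphism of Schwartz space \cite[Theorems 18.5.9 and 21.5.3]{Hormander}.

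Consequently the lowest eigenvalue $\lambda>0$ of $H$ is simple, with a normalised Schwartz eigenfunction $\Gamma$. Also, $H-\lambda$ has a continuous inverse on the Schwartz functions orthogonal to $\Gamma$. Since $H$ commutes with $X\mapsto-X$, the function $|\Gamma|$ is even and $\Gamma$ has definite parity.

For $k>0$ define
\[
\omega(k)=\omega_0+ck,\qquad\omega_0=\frac{\lambda}{2c_0},\qquad c=\frac{\kappa}{2c_0},\qquad f_0(X;k)=k^{\sigma/2}\,\Gamma(\sqrt k\,X).
\]
All $\cL_j$, and $\cL_0'$, are henceforth evaluated at $\omega=\omega(k)$. By \eqref{eq:L0}, the dilation $X\mapsto\sqrt kX$ conjugates $\cL_0$ to $k(H-\lambda)$. Thus $\cL_0f_0=0$. Moreover, $\cL_0f=\tilde f$ has a Schwartz solution whenever $\tilde f$ is Schwartz and $(\tilde f,f_0)=0$. The solution can be chosen to depend smoothly on $k$ when $\tilde f$ does.

Differentiating $\cL_0f_0=0$ in $k$ gives
\begin{equation}\label{eq:FH}
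\cL_0'f_0=\kappa kf_0-\cL_0\partial_kf_0,\qquad(\cL_0'f_0,f_0)=\kappa k\neq0 .
\end{equation}

\begin{lemma}\label{lem:affine}
There are real constants $\gamma_0,\gamma_1$ such that $(\cL_1f_0,f_0)=-\kappa k(\gamma_0+\gamma_1k)$.
\end{lemma}

\begin{proof}
The left-hand side is real, by symmetry. It suffices to show that it is a linear combination of $k$ and $k^2$.

We have $\Theta f_0=-2ik\,\partial_kf_0$, and $(\cL_0\partial_kf_0,\partial_kf_0)$ is real. So \eqref{eq:L1} and \eqref{eq:FH} give
\[
(\cL_1^\flat f_0,f_0)=\operatorname{Re}(\cL_0'f_0,\Theta f_0)=\kappa k\,(\Gamma,\Theta\Gamma).
\]

The rest of $\cL_1$ comes from the monomials $x^Iy^j\partial_x^K\partial_y^l\partial_t^e$ of weight $-1$ in $L-L^\flat$. Each contributes a constant multiple of $X^I\partial_X^Kk^l\omega^e$, whose expectation in $f_0$ is
\[
k^{l+(|K|-|I|)/2}\,\omega^e\,(X^I\partial_X^K\Gamma,\Gamma)=k^{(j+1)/2}\,\omega^e\,(X^I\partial_X^K\Gamma,\Gamma).
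\]
By parity this vanishes unless $|I|+|K|$ is even, that is, unless $j$ is odd. Since $|K|+l+e\le2$, we have $j=|K|+2l-|I|-1\le3-2e$. Only $k$, $k^2$ and $k\omega$ can therefore occur, and $\omega$ is affine in $k$.
\end{proof}

\subsubsection{Solving the transport equations}

Put $\gamma(k)=\gamma_0+\gamma_1k$ and
\[
u_k=e^{i(kr-\omega(k)t)}\,r^{i\gamma(k)}\sum_{j=0}^3r^{-j}f_j(X;k).
\]
We use $D_r(r^\nu e^{ikr})=(k-i\nu/r)\,r^\nu e^{ikr}$. After removing the factor $e^{i(kr-\omega t)}r^{i\gamma}$, the coefficient of $r^0$ in $\tilde Lu_k$ is $\cL_0f_0=0$. For $j=1,2,3$, the coefficient of $r^{-j}$ vanishes if
\begin{equation}\label{eq:transport}
\cL_0f_j+\big(\cL_1+(\gamma+i(j-1))\cL_0'\big)f_{j-1}+R_j=0 .
\end{equation}
Here $R_1=0$. For $j\geq2$, $R_j$ is obtained from $f_0,\dots,f_{j-2}$ by differential operators with coefficients polynomial in $X$ and $k$.

For $j=1$, the solvability condition is $((\cL_1+\gamma\cL_0')f_0,f_0)=0$. It holds by \eqref{eq:FH} and lemma \ref{lem:affine}.

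For $j=2,3$, adding $\theta(k)f_0$ to $f_{j-1}$ does not affect the earlier equations. It changes the inner product of the left-hand side of \eqref{eq:transport} with $f_0$ by $i(j-1)\kappa k\,\theta(k)$. A smooth choice of $\theta$ thus makes \eqref{eq:transport} solvable. We obtain $f_1,f_2,f_3$, Schwartz in $X$ and smooth in $k>0$.

\subsubsection{Superposition and error terms}

Fix $\zeta\in C_c^\infty(B)$ equal to $1$ near the origin, and define
\[
v_\chi=\zeta\,r^\sigma\int\chi(k)\,u_k\,\dd k=\zeta\,e^{-i\omega_0t}\sum_{j=0}^3r^{\sigma-j+i\gamma_0}\int\chi(k)\,e^{iks}f_j(X;k)\,\dd k .
\]
The second equality uses the fact that $\omega$ and $\gamma$ are affine in $k$. The last integrals belong to $\mathsf S_+$, so $v_\chi\in\cP^\sigma$. Property (b) is immediate from the definition.

For (a), write $L=L'+L''$, where $L'$ is the finite sum of the Taylor monomials of weight at most $1$. By Taylor's theorem, $L''$ is a finite sum of smooth functions times monomials of weight at least $2$. Hence $L''v_\chi\in\cP^{\sigma-2}$ by lemma \ref{lem:class}(a). Terms in $L'v_\chi$ containing derivatives of $\zeta$ lie in every $\cP^p$.

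Finally, $L'(r^\sigma u_k)$ equals $e^{i(kr-\omega t)}r^{\sigma+2+i\gamma}$ times a polynomial in $r^{-1}$, with coefficients Schwartz in $X$ and smooth in $k$. By \eqref{eq:transport}, its terms of degree at most $3$ vanish. Multiplying by $\zeta\chi$ and integrating in $k$ gives an element of $\cP^{\sigma-2}$. This proves (a).

For (c), observe that modulo $\cP^{\sigma-1}$,
\[
\partial_tv_\chi=\zeta\,e^{-i\omega_0t}r^{\sigma+i\gamma_0}V,\qquad V=-i\int\omega(k)\chi(k)\,e^{iks}f_0\,\dd k\ \not\equiv0 .
\]
The squared $L^2$ norm of this leading term is $\int\zeta^2r^{-2}|V|^2\,\dd X\dd r$. On a fixed bounded set of $(s,X)$, we have $r\sim t$ and $\zeta=1$ for large $t$. The integral is therefore $\gtrsim t^{-2}$, while the remainder has $L^2$ norm $O(t^{-2})$. This proves proposition \ref{prop:packets} and completes the proof of theorem \ref{thm:main}. \qed

\section{A nonlinear consequence}

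Eperon, Reall and Santos \cite{ERS} argued that evanescent ergosurfaces should cause nonlinear instabilities. At a non-degenerate light orbit we can prove one for Nirenberg's equation
\begin{equation}\label{eq:nirenberg}
\Box_gu+g^{-1}(\dd u,\dd u)=0 .
\end{equation}
This equation satisfies the null condition, and has global solutions for small data on Minkowski space \cite{Klainerman}.

\begin{corollary}[Small-data blow-up]
In the setting of theorem \ref{thm:main}, let $(\phi_0,\phi_1)\in\mathcal D\setminus\mathcal N$. For small $\epsilon>0$, let $u_\pm$ solve \eqref{eq:nirenberg} with the smooth compactly supported data
\[
u_\pm(0)=\log(1\pm\epsilon\phi_0),\qquad\partial_tu_\pm(0)=\frac{\pm\epsilon\phi_1}{1\pm\epsilon\phi_0}.
\]
Then at least one of $u_\pm$ ceases to be smooth before time $C\epsilon^{-2/(n-1)}$, where $C$ is independent of $\epsilon$.
\end{corollary}

\begin{proof}
While $u_\pm$ is smooth, $e^{u_\pm}$ solves the linear wave equation. By uniqueness it equals $1\pm\epsilon\phi$, where $\phi$ has data $(\phi_0,\phi_1)$. If both solutions exist up to time $t$, then $\epsilon|\phi(t)|<1$ everywhere. Theorem \ref{thm:main}(iii) then gives $t\le C\epsilon^{-2/(n-1)}$.
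\end{proof}

For a non-degenerate light point in $3+1$ dimensions, the lifespan is thus at most $C/\epsilon$.

\end{document}
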